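\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\wt}{\widetilde}
\title{Canonical genus of Whitehead doubles from the skein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only the HOMFLY skein relation, of the theorem of Brittenham and Jensen that every Whitehead double of an alternating pretzel knot $K$ has canonical genus equal to the crossing number $c(K)$. The same argument recovers Carmi's extension to all prime alternating knots.
\end{abstract}

\maketitle

\section{Introduction}

Smoothing all crossings of an oriented knot diagram, in the way that respects the orientation, leaves a family of disjoint circles. Seifert's algorithm [Se] fills these with disks and joins the disks by one twisted band for each crossing, producing an orientable surface bounded by the knot. The least genus obtained in this way from any diagram of $K$ is the \emph{canonical genus} $g_c(K)$.

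One diagram is enough to bound $g_c(K)$ from above. The usual lower bounds are the genus of $K$ and Morton's inequality $\deg_z P_K(v,z)\le 2g_c(K)$ for the HOMFLY polynomial [Mo]. A Whitehead double $W$ of a nontrivial knot $K$ has genus one, so only the second is of use for it. Since a direct construction gives $g_c(W)\le c(K)$, equality follows whenever $\deg_z P_W=2c(K)$. Tripp [Tr] proved this for the $(2,n)$-torus knots and conjectured that $g_c(W)=c(K)$ in general. Nakamura [Na] treated the 2-bridge knots, and Brittenham and Jensen [BJ] proved the following.

\begin{theorem}\label{pretzel}
Let $K$ be a pretzel knot $P(k_1,\dots,k_n)$ with $n\ge2$ and all $k_i\ge1$. Every Whitehead double $W$ of $K$ satisfies $g_c(W)=k_1+\dots+k_n=c(K)$.
\end{theorem}

(The condition $n\ge2$ is implicit in [BJ], as $P(k_1)$ is the unknot.) Our purpose is to give a simpler proof. For a link diagram $D$ with $c$ crossings, let $\wt D$ be its \emph{flat double}, in which each strand is replaced by two oppositely oriented parallel strands, and put
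\[
\tau(D)=\text{the coefficient of $z^{2c-1}$ in }P_{\wt D}(v,z).
\]
The problem reduces to showing that $\tau(D)\neq0$, and we compute $\tau$ by a recurrence.

\begin{proposition}\label{rec}
Let $x$ be a crossing of an alternating diagram $D$ such that no edge of $D$ has both ends at $x$. If $D_0$ and $D_\infty$ are the two smoothings of $D$ at $x$, then
\[
\tau(D)=\tau(D_0)+\tau(D_\infty).
\]
\end{proposition}

To \emph{inflate} a crossing is to regard it as a half-twist, in either of the two possible directions, and replace it by a full twist of the same handedness. The next statement contains the more general results of [BJ], and Theorem~\ref{pretzel} is a special case.

\begin{proposition}\label{infl}
Inflating a crossing of a diagram with at least two crossings does not change $\tau$. If a diagram $D$ of a knot $K$ arises from the standard diagram of the Hopf link or of a trefoil by repeated inflation, then every Whitehead double $W$ of $K$ has $\deg_zP_W=2c(K)$ and $g_c(W)=c(K)=c(D)$.
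\end{proposition}

A further induction removes the restriction on how the diagram is built.

\begin{theorem}\label{all}
A diagram $D$ with at least two crossings has $\tau(D)\ne0$ if and only if it is prime and alternating. In particular $g_c(W)=c(K)$ for every Whitehead double $W$ of a prime alternating knot $K$.
\end{theorem}

Theorem~\ref{pretzel} has been reached by three earlier routes. Brittenham and Jensen estimate the leaves of a large skein tree, using isotopies through the whole diagram in three separate cases. Gruber [Gr] handles all algebraic alternating knots by combining Rudolph's congruence between the HOMFLY and Kauffman polynomials [Ru] with Thistlethwaite's computation of the leading Kauffman coefficient [Th]. Carmi [Ca], whose work is the closest to ours, proved Proposition~\ref{rec} in graph-theoretic form and deduced the alternating case of Theorem~\ref{all}. He uses Kato's theorem [Ka], resting in turn on [KM] and [KP], to convert $\tau$ into a signed interior polynomial, which he then computes by counting lattice points in root polytopes.

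What is new here is the proof, which uses none of these results. Its one geometric step is Lemma~\ref{square}: a certain pattern of four crossings makes Morton's inequality strict. That statement is a special case of Kato's vanishing theorem for alternating cycles, and the same case drives Carmi's argument. We prove it directly, by following one strand until it returns to the pattern. The induction is Morton's, and the device of shrinking a loop along an overpass goes back to Kidwell [Ki]; see also [Pr, \S V.6]. The recurrence then takes one skein expansion at one crossing.

\section{Notations and preliminaries}

Diagrams lie in $S^2$. The \emph{edges} of a diagram are the arcs between consecutive crossings, and a \emph{kink} is an edge with both ends at the same crossing. For an oriented diagram $E$ with $c(E)$ crossings, $s(E)$ Seifert circles and writhe $w(E)$, put
\[
m(E)=c(E)-s(E)+1 .
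\]
For a knot diagram this is twice the genus of the canonical surface. The \emph{Seifert graph} of $E$ has a vertex for each Seifert circle and an edge for each crossing.

The HOMFLY polynomial [FHLMOY] satisfies $P_{\rm unknot}=1$ and $v^{-1}P_{+}-vP_{-}=zP_{0}$. We mostly use $H(E)=v^{-w(E)}P_E$, for which
\begin{equation}\label{skein}
H(E_+)-H(E_-)=zH(E_0).
\end{equation}
A second Reidemeister move preserves $H$. Adding a positive curl, a negative curl or a disjoint circle multiplies $H$ by $v^{-1}$, $v$ or $\delta=(v^{-1}-v)/z$ respectively. All degrees are degrees in $z$.

We recall the proof of Morton's inequality
\begin{equation}\label{morton}
\deg H(E)\le m(E),
\end{equation}
because we will reuse it. Suppose first that $E$ represents an unlink of $\mu$ components, so that $\deg H(E)=1-\mu$. Its Seifert graph has $k\le\mu$ components. If $r$ is the first Betti number of that graph, then $m(E)=r-k+1$, and so
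\begin{equation}\label{unlink}
\deg H(E)\le m(E)-r\qquad\text{for a diagram $E$ of an unlink.}
\end{equation}
In general, smoothing a crossing lowers $m$ by one. By \eqref{skein} and induction on $c(E)$, a crossing change therefore alters $H(E)$ only in degrees at most $m(E)$. Crossing changes lead to an unlink, and \eqref{morton} follows.

\medskip
The flat double $\wt D$ is the boundary of a thin band following $D$ in the plane, oriented so that the band lies to the right of each strand. Each crossing of $D$ gives a \emph{central square} of $\wt D$, whose four corners are crossings with alternating signs. Each edge of $D$ gives a \emph{rectangle} of band running between central squares (Figure 1). In particular $w(\wt D)=0$ and $H(\wt D)=P_{\wt D}$.

\begin{center}
\begin{minipage}{0.8\textwidth}
\begin{verbatim}
         ^       |               ^       |
      p1 |       | q1            |       |
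  -------------------------------|-------|------>
         |   x   |   rectangle   |   y   |
  <------------------------------|-------|-------
      q2 |       | p2            |       |
         |       v               |       v
\end{verbatim}
\end{minipage}

\smallskip
Figure 1: The flat double along an alternating edge from $x$ to $y$
\end{center}

The Seifert circles of $\wt D$ are the central squares and the boundary curves of the regions of $D$. If $D$ has $c$ crossings and $k$ connected pieces, Euler's formula gives $c+2k$ such curves. Hence
\begin{equation}\label{count}
m(\wt D)=4c-(2c+2k)+1=2c+1-2k\le 2c-1 .
\end{equation}

If $D$ is connected and $c\ge1$, then \emph{full twists can be inserted in any band without changing $m$}. As in [BJ], put them inside a central square through which that band passes. The $2n$ new crossings then cut one Seifert circle into $2n+1$ circles.

\begin{lemma}\label{kink}
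If $D$ is disconnected, or if $D$ has a kink and $c(D)\ge2$, then $\tau(D)=0$.
\end{lemma}

\begin{proof}
The first case follows from \eqref{morton} and \eqref{count}. If $D$ is connected, a first Reidemeister move removes the kink and leaves a connected diagram $D'$ with $c(D)-1\ge1$ crossings. Then $\wt D$ represents the link obtained from $\wt{D'}$ by inserting one full twist. This link has a diagram with $m=2c(D)-3$, and \eqref{morton} applies.
\end{proof}

Let $D$ be any diagram of a knot $K$. Every Whitehead double of $K$ is obtained from $\wt D$ by inserting full twists in the band and then replacing a short stretch of the band by a clasp of either sign. The following reduction is standard; compare [Tr], [Na] and [BJ].

\begin{lemma}\label{reduce}
Let $D$ be a diagram of a knot $K$ with $c\ge2$ crossings, and let $W$ be a Whitehead double of $K$. Then $\deg P_W=2c$ if and only if $\tau(D)\ne0$, and in that case $g_c(W)=c=c(K)$.
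\end{lemma}

\begin{proof}
Inserting the twists leaves $m=2c-1$, and the clasp adds two crossings and one Seifert circle. So $W$ has a diagram with $m=2c$, and
\begin{equation}\label{upper}
\deg P_W\le 2g_c(W)\le 2c .
\end{equation}
This holds for every diagram of $K$ with $c\ge 1$ crossings.

Let $L$ be the twisted double before the clasp is made. Changing a crossing of the clasp gives the unknot, and smoothing it gives $L$. Changing a crossing in the twists removes a full twist, and smoothing it cuts the band and gives the unknot. Therefore
\[
P_W=v^{\pm2}\pm v^{\pm1}zP_L,\qquad P_L=v^{j}P_{\wt D}+zf(v)
\]
for some integer $j$ and Laurent polynomial $f$. As $2c-1>1$, the coefficient of $z^{2c}$ in $P_W$ is $\tau(D)$ times a signed power of $v$. If it is nonzero, equality holds throughout \eqref{upper}. Applying \eqref{upper} to the other diagrams of $K$ then gives $c\le\max\{c(K),1\}$, so $c(K)=c$.
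\end{proof}

\section{Proof of the main result}

A \emph{loose square} in an oriented diagram is a disk in which the diagram looks like Figure 2 or its reflection. Two oppositely directed arcs $a_1,a_2$ pass over two oppositely directed arcs $b_1,b_2$, and the sides of the square between them do \emph{not} form an oriented cycle. We call the four crossings its \emph{corners}.

\begin{center}
\begin{minipage}{0.5\textwidth}
\begin{verbatim}
          b1      b2
          |       ^
          |       |
  a1  ------------------>
          |       |
          |       |
  a2  <------------------
          |       |
          v       |
\end{verbatim}
\end{minipage}

\smallskip
Figure 2: A loose square
\end{center}

\begin{lemma}\label{square}
If $E$ contains a loose square, then $\deg H(E)<m(E)$.
\end{lemma}

\begin{proof}
We first show that \emph{$E$ can be turned into a diagram of an unlink by changing crossings other than the four corners}. We use two familiar facts about descending diagrams, each of which also holds with ``under'' and ``ascending'' in place of ``over'' and ``descending''.

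\begin{itemize}
\item[(A)] If a single path in a diagram passes over at every crossing of a set $S$, and under at none of them, then the crossings outside $S$ can be changed to give an unlink. Indeed, make the diagram descending for a traversal that begins with this path.
\item[(B)] Suppose that a loop, either a whole component or a path from a crossing back to that crossing, is descending and passes over everything else it meets. Then it is unknotted and lies in a layer of its own, so it can be split off or shrunk away.
\end{itemize}

Follow the link from the head of $a_1$ until it first re-enters the disk. It does so along one of the four arcs.

\emph{Along $a_2$.} The path from the tail of $a_1$ to the head of $a_2$ passes over at all four corners. Apply (A).

\emph{Along $a_1$ or $b_1$.} We have traced a loop, which is either a component or is based at the corner $a_1\cap b_1$. It passes over at each corner it meets, its base aside. Change crossings outside the disk so that (B) applies, and remove the loop. The two corners that remain lie on $a_2$, which passes over at both. Apply (A).

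\emph{Along $b_2$.} We have traced a loop based at the corner $a_1\cap b_2$. The only other corner it meets is $a_2\cap b_2$, where it passes under. Change crossings outside the disk so that the ``under'' form of (B) applies, and remove the loop. The two corners that remain lie on $b_1$, which passes under at both. Apply (A).

This proves the claim. Now induct on $c(E)$. Smoothing a crossing outside the disk preserves the loose square, so by \eqref{skein} and induction, changing such a crossing alters $H(E)$ only in degrees less than $m(E)$. By the claim we may thus assume that $E$ represents an unlink.

At each corner, the two sides of the square are both incoming or both outgoing, so that crossing joins the Seifert circle of one side to the Seifert circle of the other. The four corners therefore form a closed walk without repeated edges in the Seifert graph. Hence $r\ge1$, and \eqref{unlink} completes the proof.
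\end{proof}

Consider the rectangle of $\wt D$ along an edge that is not a kink. It lies to the right of its two long sides and to the left of its two short sides, so its sides are directed as in Figure 2. It is therefore a loose square whenever its long sides pass over at both ends, or under at both ends. A kink has one overpassing and one underpassing end, so a non-alternating edge is never a kink. Lemma~\ref{square} and \eqref{count} thus give
\begin{equation}\label{nonalt}
\tau(D)=0\quad\text{if $D$ is not alternating.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{rec}]
Put $c=c(D)$. Let $p_1,p_2$ be the positive corners and $q_1,q_2$ the negative corners of the central square at $x$. For $\epsilon_i\in\{+,-,0\}$, form the diagram in which $p_1,p_2,q_1,q_2$ are given the signs $\epsilon_1,\dots,\epsilon_4$, with $0$ meaning that the crossing is smoothed. Let $[\epsilon_1\epsilon_2\,|\,\epsilon_3\epsilon_4]$ be its polynomial $H$, multiplied by $z$ once for each smoothing. Thus $H(\wt D)=[{+}{+}\,|\,{-}{-}]$, and \eqref{skein} says that $(+)=(-)+(0)$ in each position.

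\emph{A bracket with a $-$ on the left and a $+$ on the right has degree less than $2c-1$.} Indeed, in such a diagram some $p_i$ and some $q_j$ have both been changed. These two crossings are adjacent, so they form one end of the rectangle along an edge at $x$. That edge is alternating and is not a kink, so the two changes make its rectangle a loose square. The diagram has the same Seifert circles as $\wt D$, and the bound follows from Lemma~\ref{square} and \eqref{count}.

Now expand the two sides of $[{+}{+}\,|\,{-}{-}]$ by
\[
({+}{+})=({-}{+})+(0{-})+(00),\qquad ({-}{-})=({+}{-})-(0{+})+(00).
\]
Four of the nine terms have a $-$ on the left and a $+$ on the right. Modulo terms of degree less than $2c-1$, this leaves
\[
H(\wt D)\equiv[{-}{+}\,|\,00]+[00\,|\,{+}{-}]+\Big([0{-}\,|\,00]-[00\,|\,0{+}]+[00\,|\,00]\Big).
\]

Let $F$ be the diagram obtained by smoothing all four corners and discarding the central circle. The three diagrams in parentheses are $F$ with a negative curl, $F$ with a positive curl, and $F$ with a disjoint circle. Their total is $(z^3v-z^3v^{-1}+z^4\delta)H(F)=0$.

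In each of the first two terms, the central square has become a bigon whose crossings have opposite signs. A second Reidemeister move removes it and joins the two regions of $D$ at these crossings. The results are $\wt{D_0}$ and $\wt{D_\infty}$. Hence
\[
H(\wt D)\equiv z^2H(\wt{D_0})+z^2H(\wt{D_\infty}),
\]
and we compare coefficients of $z^{2c-1}$.
\end{proof}

The two smoothings of the standard Hopf diagram at a crossing are one-crossing diagrams of opposite writhe. Their flat doubles are the two oriented Hopf links, with polynomials $v^2\delta+vz$ and $v^{-2}\delta-v^{-1}z$. By Proposition~\ref{rec},
\begin{equation}\label{hopf}
\tau(\text{Hopf diagram})=v-v^{-1}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{infl}]
Let $D$ come from $D'$ by an inflation, where $c(D')\ge2$, and let $x$ be one of the two new crossings. If $D$ is not alternating or has a kink at $x$, then $D'$ is not alternating or has a kink, and $\tau(D)=0=\tau(D')$ by \eqref{nonalt} or Lemma~\ref{kink}. Otherwise Proposition~\ref{rec} applies at $x$. One smoothing is $D'$, and the other has a kink at the second new crossing. So $\tau(D)=\tau(D')$ by Lemma~\ref{kink}.

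The standard trefoil diagrams are inflations of the Hopf diagram. The second assertion therefore follows from \eqref{hopf} and Lemma~\ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pretzel}]
The Hopf diagram is $P(1,1)$. Horizontal inflations produce $P(1,\dots,1)$ with $n$ columns, and vertical inflations then produce $P(k_1,\dots,k_n)$. Apply Proposition~\ref{infl}.
\end{proof}

Proposition~\ref{infl} contains Propositions 3 and 4 of [BJ]. Their Proposition 2, in which a crossing is replaced by three half-twists, follows by inflating twice and using Lemma~\ref{reduce}.

\section{Only prime alternating diagrams attain the bound}

A diagram is \emph{prime} if it is connected and no simple closed curve that meets it transversally in two points has crossings on both sides. For a connected diagram this says that no two regions share two edges.

\begin{proof}[Proof of Theorem~\ref{all}]
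By \eqref{nonalt} we may assume that $D$ is alternating, and then so are its smoothings. We show by induction on $c=c(D)\ge2$ that $\tau(D)=b(D)(v-v^{-1})$, where $b(D)$ is a nonnegative integer that is positive exactly when $D$ is prime.

If $D$ is disconnected or has a kink, it is not prime, and $b(D)=0$ by Lemma~\ref{kink}. The only other diagram with $c=2$ is the Hopf diagram, which is prime and has $b=1$. In the remaining cases $c\ge3$, and Proposition~\ref{rec} gives $b(D)=b(D_0)+b(D_\infty)$ at every crossing $x$.

If $D$ is not prime, take a curve that shows this, and choose $x$ on a side containing at least two crossings. Neither smoothing is prime, so $b(D)=0$.

If $D$ is prime, we need the classical fact that $D_0$ or $D_\infty$ is prime, which we prove for completeness. Let $R_1,\dots,R_4$ be the regions around $x$, in cyclic order. They are distinct, since otherwise two regions would share two edges at $x$. So both smoothings are connected.

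Suppose that the smoothing which merges $R_1$ and $R_3$ is not prime. Then some region $R$ of $D$ shares an edge with each of $R_1$ and $R_3$, and these two edges stay distinct after smoothing. The only edges that $R_2$ shares with $R_1$ and $R_3$ are fused by the smoothing, and likewise for $R_4$, so $R\ne R_2,R_4$. If the other smoothing is not prime either, we similarly find $R'\ne R_1,R_3$ adjacent to both $R_2$ and $R_4$. A checkerboard coloring shows that the triples $\{R_1,R,R_3\}$ and $\{R_2,R',R_4\}$ are disjoint. The closed curves running from $x$ through these two triples then cross at $x$ and nowhere else, which is impossible in $S^2$. Hence $b(D)>0$, and the induction is complete.

Finally, let $K$ be a prime alternating knot, and let $D$ be an alternating diagram of $K$ with as few crossings as possible. If a curve showed that $D$ is not prime, one of its sides would contain an unknotted arc. Replacing that arc by one without crossings would give a smaller alternating diagram of $K$. So $D$ is prime, $\tau(D)\ne0$, and Lemma~\ref{reduce} applies.
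\end{proof}

\section{Further considerations}

The recurrence for $b(D)$ is the deletion--contraction rule for Crapo's beta invariant of a checkerboard graph of $D$. This is Carmi's formula for $\tau(D)$, and the same integer is the one found by Thistlethwaite in the Kauffman polynomial.

Brittenham and Jensen asked about non-alternating knots with $\deg_zP_W=2c(K)$. Applying \eqref{nonalt} and Lemma~\ref{reduce} to a minimal diagram shows that there are none, as one can also deduce from Kato's theorem. Morton's inequality thus cannot establish $g_c(W)=c(K)$ for any non-alternating knot, and deciding that equality for prime non-alternating knots will need another method.

\end{document}
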